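\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{Algorithm}{Algorithm}[section]
\numberwithin{equation}{section}

\newcommand{\V}{\mathbb V}
\newcommand{\B}{\mathbb B}
\newcommand{\n}{\mathbf n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\Delta t}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Arbitrary order maximum-principle-satisfying direct discontinuous Galerkin methods for convection diffusion equations on unstructured meshes, with optimal error estimates}
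\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct direct discontinuous Galerkin methods of every polynomial degree $k$ that satisfy the strict maximum principle for nonlinear anisotropic convection diffusion equations on arbitrary simplicial meshes. The methods are explicit and locally conservative. They use one scalar factor per face in the diffusion flux, together with the standard scaling limiter. For $k\ge2$, smooth periodic solutions and quasi-uniform meshes in up to three dimensions, we prove that the fully discrete scheme, with the limiter applied at every step, converges in $L^2$ with the optimal order $k+1$. The time step needs only a parabolic CFL condition, and the initial data may touch the bounds on an arbitrary set. The same proof gives global third order convergence of the limited quadratic scheme of Chen, Huang and Yan for the heat equation.
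\end{abstract}

\section{Introduction}

This article concerns bound preserving discontinuous Galerkin (DG) methods for the equation
\begin{equation}\label{pde}
u_t=\cL u:=\nabla\cdot(A(u)\nabla u)-\nabla\cdot F(u),\qquad (x,t)\in\Omega\times(0,T),
\end{equation}
with $u(\cdot,0)=u_0$. Here $\Omega\subset\mathbb R^d$ is a periodic box, or a polytope with zero boundary data. The functions $F$ and $A$ are smooth, and $A$ is symmetric with $a_0I\le A\le a_1I$, $a_0>0$. If the initial and boundary data lie in $[m,M]$, then so does $u$. We look for a scheme that has the same property and provably converges with high order.

In the framework of Zhang and Shu \cite{ZS}, one first shows that a forward Euler step keeps the cell averages in $[m,M]$. Each polynomial is then contracted towards its average. For diffusion the first step is delicate, because the flux contains derivatives. It was carried out on triangles for linear polynomials in \cite{ZZS}. Chen, Huang and Yan \cite{CHY} reached quadratic polynomials with the direct DG (DDG) flux of Liu and Yan \cite{LY09,LY10}; see also Yu and Liu \cite{YL} for anisotropic diffusion.

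Higher degrees have been reached by nonlinear means. Xiong, Qiu and Xu \cite{XQX} blend the flux with a low order one. Nonlinear positivity preserving fluxes were introduced by Zhang \cite{Z17} and developed in \cite{SPZ,SCS}. Corrected DDG fluxes for gradient flows appear in \cite{CLY,LWY}, and a weighted flux for the Cahn--Hilliard equation appears in \cite{GK}. To our knowledge, the accuracy of all these limited schemes, including the one in \cite{CHY}, rests on computations and on estimates for a single application of the limiter. Such estimates do not imply convergence. They allow the error to be multiplied by a constant at each of the $T/\dt$ steps.

Error estimates are known for methods that impose the bounds in other ways, for instance at nodes through a variational inequality \cite{BPT}; see also \cite{Nodal}. The closest result we know is due to Lee, Lee and Liu \cite{LLL}. They treat linear equations with backward Euler time stepping and a global projection of the cell averages. They obtain the rate $O(\dt+h^{k+1})$ if $\dt\ge ch^{2(k+1)/3}$, and $O(\dt+h^k)$ in general. Their analysis leaves out the scaling limiter, so the bounds hold for averages only.

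In this article we extend the main result of \cite{CHY} in two ways.
\begin{enumerate}
\item Theorem \ref{thm:mps} bounds the cell averages for every degree $k$, in every dimension and on every simplicial mesh. The derivative part of the DDG flux is multiplied by an explicit factor in $[0,1]$. This modification is in the spirit of \cite{Z17,SPZ,CLY}, and is designed to keep coercivity and consistency.
\item Theorem \ref{thm:err}, our main result, is a global error estimate for the limited scheme. With a strong stability preserving (SSP) multistep method of order $r$ it reads
\[
\max_{t_i\le T}\|u_h^i-u(t_i)\|_{L^2(\Omega)}\le C(h^{k+1}+\dt^{\,r})\qquad\text{for all }\dt\le\lambda_0h^2 .
\]
It holds for the full nonlinear equation \eqref{pde}. Nothing is assumed about the set where $u_0$ equals $m$ or $M$, or about how often the limiter acts. For $k=2,3$ the order $k+1$ is also obtained with SSP Runge--Kutta methods.
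\end{enumerate}
The error estimate is proved for smooth periodic solutions on quasi-uniform meshes, and its constant depends on $a_0$. It does not cover Dirichlet conditions or degenerate diffusion.

The difficulty is that, in the energy identity for the error, the available bound for the limiter term has the same order as the dissipation and no small constant. We split the time interval. For $t\le Rh^2$, with $R$ a large constant, we use the fact that successive scalings about the average combine into a single scaling. For $t\ge Rh^2$, Harnack's inequality shows that $u-m$ and $M-u$, after a shift of the size of the error, change only by a small fraction from cell to cell. The limiter can then do harm only where $u_h$ is much closer to a bound than $u$ is. We add to the energy a mean of $J$ truncated entropies at dyadic levels. All $J$ of them dissipate in such cells, while their discretization errors form a geometric series. This yields the missing small factor $1/J$.

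Section \ref{sec:scheme} defines the scheme. Section \ref{sec:mps} proves the maximum principle and describes the algorithm. Section \ref{sec:err} contains the error estimate. Facts about nonnegative polynomials and the elliptic projection are proved in the Appendix, Section \ref{sec:app}.

\section{Direct DG method with interface correction and scaled flux}\label{sec:scheme}

Let $\mathcal T_h$ be a conforming simplicial mesh with largest diameter $h$, and let $\ell_K$ be the diameter of the ball inscribed in $K\in\mathcal T_h$. Each face $e$ carries a length scale $h_e>0$. Set
\[
\V=\{v: v|_K\in P^k(K)\ \ \forall K\in\mathcal T_h\},\qquad \B=\{v\in\V: m\le v\le M\}.
\]
We write $P$ for the $L^2$ projection onto $\V$ and $\langle f\rangle_e$ for the mean of $f$ over $e$. The average of $f$ over $K$ is $\ol f_K$, and $\ol f$ is the piecewise constant function with these values. On a face $e=K\cap K'$, with unit normal $\n$ pointing from $K$ to $K'$, put $[v]=v_{K'}-v_K$ and $\{v\}=\frac12(v_K+v_{K'})$.

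Fix parameters $\beta_0\geq0$ and $\beta_1\in\mathbb R$. The derivative part of the DDG flux, with coefficient evaluated at a function $V$, is
\[
q(V;v)=\{A(V)\nabla v\}\cdot\n+\beta_1h_e[v_{\n\n}].
\]
For $v\in\B$ we abbreviate
\[
q=q(v;v),\qquad q_K=A(v_K)\nabla v_K\cdot\n,\qquad \delta_K=\min(\ol v_K-m,\,M-\ol v_K).
\]
Let $\theta_e=\theta_e(v)$ be the largest number in $[0,1]$ such that
\begin{equation}\label{theta}
\theta_e\,|\langle q\rangle_e|\le|\langle q_K\rangle_e|+\beta_0\frac{\delta_K}{h_e}\qquad\text{for both elements $K$ adjacent to $e$}.
\end{equation}
The numerical fluxes are
\begin{equation}\label{flux}
\widehat q=\beta_0\frac{[v]}{h_e}+\theta_e\,q,\qquad 
\widehat F=\{F(v)\}\cdot\n-\frac\alpha2[v],\qquad \alpha\ge\max_{[m,M]}|F'| .
\end{equation}
Both change sign when $K$ and $K'$ are exchanged, so the scheme below is locally conservative. On a boundary face with zero data we take $v_{K'}=0$, $q=q_K$ and $\theta_e=1$.

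The discrete operator $L_h:\B\to\V$ is defined by
\begin{equation}\label{scheme}
\int_K(L_hv)\,\phi=\int_K\big(F(v)-A(v)\nabla v\big)\cdot\nabla\phi+\int_{\partial K}(\widehat q-\widehat F)\,\phi-\frac12\int_{\partial K}A(v_K)\nabla\phi\cdot\n\,[v]
\end{equation}
for all $K$ and $\phi\in P^k(K)$. Integrals are taken exactly. For the heat equation and $\theta_e\equiv1$, this is the DDG method with interface correction \cite{LY10} that is used in \cite{CHY}.

\section{Maximum-principle-satisfying DDG methods of arbitrary degree}\label{sec:mps}

Taking $\phi=1$ in \eqref{scheme}, we see that a forward Euler step of length $\tau$ produces the average
\begin{equation}\label{avg}
\ol v_K^{\,\rm new}=\ol v_K+\frac{\tau}{|K|}\sum_{e\subset\partial K}|e|\,\langle\widehat q-\widehat F\rangle_e .
\end{equation}
We first explain why a nonlinear flux is needed beyond degree two, and then bound \eqref{avg}.

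\subsection{Linear numerical fluxes}

An obstruction of the following kind was observed by Zhang \cite{Z17}. We include a short proof, which shows that the argument of \cite{CHY} cannot be extended by tuning parameters or by adding jumps of higher derivatives.

\begin{prop}
Let $k\ge3$, and consider a conservative scheme for the heat equation whose integrated flux through each face $e$ is a linear functional $\Lambda_e(v_K,v_{K'})$. Suppose that $\Lambda_e(p,p)=\int_ep_\n$ on some interior face for all $p\in P^3$. Then for every $\tau>0$ there is a nonnegative $v\in\V$ that has a negative average after one Euler step.
\end{prop}

\begin{proof}
Suppose not. Using data supported in one element, we find that $\Lambda^+(p)=\Lambda_e(0,p)\ge0$ when $p\ge0$ on $K'$, and $\Lambda^-(p)=-\Lambda_e(p,0)\ge0$ when $p\ge0$ on $K$. Let $y$ be the signed distance to the hyperplane of $e$, positive in $K'$, and let $I_j^\pm=\Lambda^\pm((\pm y)^j)\ge0$. Exactness gives $I_3^++I_3^-=0$ and $I_1^++I_1^-=|e|$. For each sign the Cauchy--Schwarz inequality gives $I_2^2\le I_1I_3$ and $I_1^2\le I_0I_2$. Hence $I_1^\pm=0$, a contradiction.
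\end{proof}

\subsection{The scaled numerical flux}

By Lemma \ref{lem:poly} in the Appendix, every $p\in P^k(K)$ with $p\ge0$ on $K$ satisfies
\begin{equation}\label{poly}
\langle p\rangle_e\le\nu_k\,\ol p_K,\qquad \|\nabla p\|_{L^\infty(K)}\le\frac{\mu_k}{\ell_K}\,\ol p_K,\qquad 
\nu_k=\frac{(\lfloor k/2\rfloor+1)(\lceil k/2\rceil+d)}{d},
\end{equation}
where $\mu_k$ depends only on $k$ and $d$.

\begin{thm}\label{thm:mps}
Consider the scheme \eqref{theta}--\eqref{scheme} with any $k\ge1$, $\beta_0\ge0$ and $\beta_1\in\mathbb R$, on any conforming simplicial mesh. If $v\in\B$, then $\ol v_K^{\,\rm new}\in[m,M]$ provided
\begin{equation}\label{cfl}
\frac{\tau}{|K|}\sum_{e\subset\partial K}|e|\Big(\nu_k\alpha+(\nu_k+1)\frac{\beta_0}{h_e}+\frac{\mu_ka_1}{\ell_K}\Big)\le1 .
\end{equation}
\end{thm}

\begin{proof}
Let $z=v-m\ge0$. On each face of $K$,
\[
\widehat F-F(m)\cdot\n\le\frac\alpha2(z_K+z_{K'})-\frac\alpha2(z_{K'}-z_K)=\alpha z_K,\qquad [v]\ge-z_K .
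\]
By \eqref{theta} and \eqref{poly}, we have $\theta_e|\langle q\rangle_e|\le(\mu_ka_1/\ell_K+\beta_0/h_e)\ol z_K$ and $\langle z_K\rangle_e\le\nu_k\ol z_K$. Insert these bounds in \eqref{avg} and use $\int_{\partial K}F(m)\cdot\n=0$. Then $\ol v_K^{\,\rm new}-m$ is at least $\ol z_K$ times one minus the left side of \eqref{cfl}, so it is nonnegative. The same argument with $z=M-v$ gives the upper bound.
\end{proof}

\subsection*{Implementation of the limiter}

For a piecewise constant $\vartheta$ with values in $[0,1]$, write $\Pi_\vartheta f=\ol f+\vartheta(f-\ol f)$. If $v\in\V$ has averages in $[m,M]$, the scaling limiter of \cite{LO,ZS} is $\Pi v=\Pi_\vartheta v$, where $\vartheta|_K$ is the largest number in $[0,1]$ for which the result lies in $[m,M]$ on $K$. It preserves averages, and
\begin{align}
\int_K\Phi(\Pi v)&\le\int_K\Phi(v)\qquad\text{for every convex }\Phi,\label{jensen}\\
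\|\Pi v-v\|_{L^\infty(K)}&\le C(k,d)\max_K\dist(v,[m,M]).\label{limit}
\end{align}
The first inequality follows from convexity and Jensen's inequality. The second is known \cite{Z17}. To see it, suppose that the lower bound determines $\vartheta<1$. Then
\[
|\Pi v-v|=(m-\min_Kv)\,\frac{|v-\ol v_K|}{\ol v_K-\min_Kv},
\]
and the quotient is bounded, by the equivalence of the $L^1$ and $L^\infty$ norms applied to $v-\min_Kv$.

\begin{Algorithm}\label{alg}
Number the steps, and the stages if there are any, by one index $i$.
\begin{enumerate}
\item Choose starting values in $\B$. For a one step method take $u_h^0=\Pi Pu_0$.
\item With $b_{ij}\ge0$, $\sum_jb_{ij}=1$ and $\tau_{ij}=c_{ij}\dt\ge0$, compute
\begin{equation}\label{ssp}
u_h^i=\Pi\Big(\sum_{j=i-s}^{i-1}b_{ij}\big(u_h^j+\tau_{ij}L_hu_h^j\big)\Big),\qquad t_i=\sum_{j=i-s}^{i-1}b_{ij}(t_j+\tau_{ij}).
\end{equation}
\end{enumerate}
The coefficients come from a fixed method of one of two types:
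\begin{itemize}
\item[(MS)] an explicit SSP linear multistep method of order $r\ge1$;
\item[(RK)] an explicit SSP Runge--Kutta method of order at least two, in the form of \cite{SO}.
\end{itemize}
\end{Algorithm}

Methods of type (MS) exist for every $r$ \cite{NK}. If all $\tau_{ij}$ satisfy \eqref{cfl}, then Theorem \ref{thm:mps} shows by induction that the algorithm is well defined and that $m\le u_h^i\le M$ everywhere, for every $i$.

\section{Error estimate for the limited scheme}\label{sec:err}

From now on $\Omega$ is a periodic box, and $u$ is a $C^\infty$ solution on $\Omega\times[0,T+1]$ with values in $[m,M]$. The mesh is quasi-uniform: $h\le1$ and $h/\sigma\le\ell_K,h_e\le h$. After changing $F$ and $A$ away from $[m,M]$, we may assume that their derivatives are bounded. The $L^2(\Omega)$ norm and inner product are $\|\cdot\|$ and $(\cdot,\cdot)$. Put
\[
\eps_0=h^{k+1}+\dt^{\,r}\quad\text{for (MS)},\qquad \eps_0=h^{k+1}+h^2\dt\quad\text{for (RK)}.
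\]

\begin{thm}\label{thm:err}
Let $k\ge2$ and $2k>d$. Let $\beta_1\in\mathbb R$ and $\beta_0\ge\beta_0^*(k,d,\sigma,a_0,a_1,\beta_1)$, the coercivity threshold in \eqref{coer}. There is $\lambda_0>0$, independent of $h$, $T$ and $u$, with the following property. If $\dt\le\lambda_0h^2$ and the starting values have maximum norm error $O(\eps_0)$, then Algorithm \ref{alg} satisfies
\[
m\le u_h^i\le M\quad\text{for all }i,\qquad \max_{t_i\le T}\|u_h^i-u(t_i)\|\le C_u\,\eps_0,
\]
where $C_u$ is independent of $h$ and $\dt$. In particular the error is $O(h^{k+1})$ for (MS) with $2r\ge k+1$, and for (RK) with $k\le3$.
\end{thm}

\begin{rem}
The starting value $\Pi Pu_0$ has the required accuracy by \eqref{limit}. For (MS), one can project the Taylor polynomial of $u$ in time, which is computed from $u_0$ and \eqref{pde}, and contract it towards the global mean of $u_0$ until it lies in $\B$. This conserves mass. It costs $O(\eps_0)$, because the mean of a nonconstant $u_0$ lies in $(m,M)$.
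\end{rem}

\begin{rem}
The proof is unchanged if $\theta_e$ is replaced by $1$, as long as the averages stay in $[m,M]$. So under the conditions of \cite[Theorem 3.1]{CHY} and of Theorem \ref{thm:err}, the quadratic Runge--Kutta scheme of \cite{CHY} for the heat equation, limited at every stage, has global error $O(h^3)$.
\end{rem}

\subsection{Notation and reference solutions}

The constants $C,C_0,c_0$ depend only on $d,k,\sigma,\beta_0,\beta_1,\alpha,A,F$ and the time integrator. Constants $C_u$ may also depend on $\Omega$, $T$, $u$ and the constant in the starting error. Since $u$ and $u_h^i$ are bounded, we may assume that $h$ is small. We write $\lambda=\dt/h^2\le1$, and we take $\lambda_0$ so small that \eqref{cfl} holds.

For $e=K\cap K'$ let $\omega_e=K\cup K'$, and set
\[
\|\phi\|_e=\|\phi\|_{L^\infty(\omega_e)},\qquad g_e(\phi)=h^{-1}\osc_{\omega_e}\phi,\qquad |\phi|_h^2=h^d\sum_eg_e(\phi)^2 .
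\]
Gradients are taken elementwise. On $\V$, the quantity $h^dg_e(\phi)^2$ is uniformly equivalent to $\|\nabla\phi\|^2_{L^2(\omega_e)}+h^{-1}\|[\phi]\|^2_{L^2(e)}$. So $|\cdot|_h$ is equivalent to the usual DG seminorm. In particular $|\phi|_h\le Ch^{-1}\|\phi\|$ on $\V$, and $|Pf|_h\le C\|\nabla f\|$ for $f\in H^1(\Omega)$.

Let $\cM$ be convolution with a fixed even, nonnegative mollifier scaled to radius $h$. A ball of radius $3h$ meets a bounded number of elements, and these are connected through faces. Hence
\begin{equation}\label{moll}
\|\nabla\cM\phi\|^2+h^{d-2}\sum_e\sup_{x,x'\in\omega_e}|\phi(x)-\cM\phi(x')|^2\le C|\phi|_h^2,\qquad\phi\in\V .
\end{equation}

Summing \eqref{scheme} over $K$ gives $(L_hv,\phi)=-a_{\theta(v)}(v;v,\phi)+c(v,\phi)$, where $a_\theta=\sum_ea_{\theta,e}$ and
\begin{align*}
a_{\theta,e}(V;v,\phi)&=\frac1{d+1}\int_{\omega_e}A(V)\nabla v\cdot\nabla\phi+\int_e\Big(\beta_0\frac{[v]}{h_e}+\theta_eq(V;v)\Big)[\phi]+\int_e\{A(V)\nabla\phi\}\cdot\n\,[v],\\
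c(v,\phi)&=(F(v),\nabla\phi)+\sum_e\int_e\widehat F\,[\phi].
\end{align*}
We write $a$ for $a_\theta$ with $\theta\equiv1$. For smooth $U$ we have $(\cL U,\phi)=-a(U;U,\phi)+c(U,\phi)$. Inverse estimates and Young's inequality give a threshold $\beta_0^*$ such that, for $\beta_0\ge\beta_0^*$, all $V$, all $\theta_e\in[0,1]$ and all $v,\phi\in\V$,
\begin{equation}\label{coer}
a_{\theta,e}(V;\phi,\phi)\ge c_0h^dg_e(\phi)^2,\qquad |a_{\theta,e}(V;v,\phi)|\le Ch^dg_e(v)g_e(\phi).
\end{equation}
Integrating by parts in $c$, and then testing with $L_hv$ restricted to $K$, we obtain
\begin{equation}\label{Lh}
|c(v,\phi)|\le Ch^d\sum_eg_e(v)\|\phi\|_e,\qquad \|L_hv\|_{L^\infty(K)}\le Ch^{-1}\max_{e\subset\partial K}g_e(v).
\end{equation}

We compare $u_h^i$ with a smooth function $U^i$. At a completed step let $U^i=u(t_i)$. At an internal Runge--Kutta stage let $U^i=\sum_jb_{ij}(U^j+\tau_{ij}\cL U^j)$; this differs from $u(t_i)$ by $O(\dt^2)=O(\lambda h^2\dt)$ in every $C^l$ norm. Let $N=4k+4$. By the order conditions we can fix $\eps=C_u\eps_0\ge h^{k+1}$ so that
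\begin{equation}\label{ref}
\|U^i-u(t_i)\|_{C^N}\le\tfrac12\lambda\eps,\qquad \Big\|U^i-\sum_jb_{ij}(U^j+\tau_{ij}\cL U^j)\Big\|_\infty\le\dt\,\eps .
\end{equation}
The shifted distances to the bounds,
\[
W^{j,-}=U^j-m+\eps,\qquad W^{j,+}=M-U^j+\eps,
\]
are at least $\eps/2$. For $t_j\ge h^2$ we also define a length and a growth rate,
\begin{equation}\label{H}
H_j=h\,(t_j/h^2)^{3/8},\qquad \Gamma_j=1+hH_j^{-3}=1+h^{1/4}t_j^{-9/8}.
\end{equation}
Then $h\le H_j\le\min(\sqrt{t_j},1)$ and $H_j^N\le C_uh^{k+1}$.

The derivatives of $U^j$ are small where $U^j$ is close to a bound. Part (b) below is a weak form of the gradient estimates of Li--Yau type \cite{LiYau}.

\begin{lem}\label{lem:der}
Let $W$ be $W^{j,-}$ or $W^{j,+}$, and let $|i-j|\le s$.
\begin{itemize}
\item[(a)] On each element $K$, $\ |U^j-\ol{U^j}|+\lambda^{-1}|U^i-U^j|\le C_u\ol W_K$.
\item[(b)] If $t_j\ge h^2$, then at every point
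\[
H_j^l\,|\nabla^lU^j|\le C_uW\quad(1\le l\le N),\qquad |\nabla(U^i-U^j)|\le C_u\Gamma_j^{1/2}W .
\]
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{ref} it suffices to prove the bounds with $u(t_i),u(t_j)$ in place of $U^i,U^j$. Let $z=u-m$ or $z=M-u$, so that $z\geq 0$ and $z(t_j)+h^{k+1}\le2W$.

(a) At time $t_j$, $z$ is within $C_uh^{k+1}$ of a polynomial of degree $k$ on $K$. Since $z\ge0$, norm equivalence and inverse estimates give $h^l|\nabla^lz|\le C_u\ol W_K$ on $K$ for $l\le k$. For each fixed $l>k$ this is trivial. By the equation, $|\partial_t^lu|\le C_u\sum_{n=1}^{2l}|\nabla^nu|\le C_uh^{-2l}\ol W_K$. Taylor expansion in time, with remainder $O(\dt^{k+1})$, completes (a).

(b) The function $z\ge0$ solves $z_t=\nabla\cdot(A(u)\nabla z)-F'(u)\cdot\nabla z$. We regard this as a linear uniformly parabolic equation on $\mathbb R^d$ with bounded coefficients. For $H\le\min(\sqrt t,1)$, Harnack's inequality \cite{Mo,AS} states that
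\[
\sup\{z(x',t'):\ |x'-x|\le H,\ \ t-H^2/2\le t'\le t-H^2/4\}\le Cz(x,t).
\]
Take $t=t_j$ and $H=H_j$. The function $(\hat x,\hat t)\mapsto z(x+H\hat x,t+H^2\hat t)$ differs from its Taylor polynomial of degree $N$ at the origin by at most $C_uH^{N+1}$ on $\{|\hat x|\le1,\ -1\le\hat t\le0\}$. So this polynomial is bounded by $C_uW(x)$ on a fixed open set, and therefore so are its coefficients:
\[
H^{l+2n}|\nabla^l\partial_t^nz(x,t_j)|\le C_uW(x),\qquad l+n\le N .
\]
The case $n=0$ is the first claim. Taylor expansion in time gives $|\nabla u(t_i)-\nabla u(t_j)|\le C_u(1+h^2H^{-3})W$. Since $h^4H^{-6}\le hH^{-3}$, the second claim follows.
\end{proof}

\subsection{The initial layer}

\begin{lem}\label{lem:layer}
We have $\|u_h^i-U^i\|_\infty\le C_u(1+C_u\lambda)^i\eps$.
\end{lem}

\begin{proof}
We first show that, for $v\in\B$ and $U=U^j$,
\begin{equation}\label{cons}
\|L_hv-\cL U\|_\infty\le C_uh^{-2}E,\qquad E=\|v-U\|_\infty+h^{k+1}.
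\end{equation}
Inverse estimates give $|\nabla^l(v-U)|\le C_uh^{-l}E$ for $l\le2$. Hence $q$, $q_K$ and $q_{K'}$ are within $C_uE/h$ of $A(U)\nabla U\cdot\n$. If $\theta_e<1$, then for one adjacent element
\[
\beta_0\delta_K/h_e<|\langle q\rangle_e|-|\langle q_K\rangle_e|\le C_uE/h .
\]
By \eqref{poly} we have $|q_K|\le C\delta_K/h$, so $|q|\le C_uE/h$ on such a face. Thus $|\widehat q-A(U)\nabla U\cdot\n|\le C_uE/h$ on every face. Comparing \eqref{scheme} with the same identity for $\cL U$, we get $|\int_K(L_hv-\cL U)\phi|\le C_uh^{d-2}E\|\phi\|_\infty$ for $\phi\in P^k(K)$. Together with $\|\cL U-P\cL U\|_\infty\le C_uh^{k+1}$, this proves \eqref{cons}.

Let $\widetilde W^i=\min(\ol{W^{i,-}},\ol{W^{i,+}})$. We prove by induction that
\begin{equation}\label{ind}
u_h^i=\Pi_{\vartheta^i}U^i+f^i,\qquad \|f^i\|_\infty+\eps\le B_i,\qquad (1-\vartheta^i)\widetilde W^i\le B_i,
\end{equation}
with a piecewise constant $\vartheta^i\in[0,1]$ and $B_i=C_u(1+C_u\lambda)^i\eps$. By Lemma \ref{lem:der}(a), \eqref{ind} implies $\|u_h^i-U^i\|_\infty\le C_uB_i$, which is the assertion. For the starting values take $\vartheta^i=1$.

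Assume \eqref{ind} for $j<i$. By \eqref{cons} and Lemma \ref{lem:der}(a),
\[
u_h^j+\tau_{ij}L_hu_h^j=U^j+\tau_{ij}\cL U^j-(1-\vartheta^j)(U^i-\ol{U^i})+f^j+O(\lambda B_j).
\]
By \eqref{ref}, the argument of $\Pi$ in \eqref{ssp} therefore equals $\Pi_{\vartheta^*}U^i+f^*$, where
\[
\vartheta^*=\sum_jb_{ij}\vartheta^j,\qquad \|f^*\|_\infty+\eps\le(1+C_u\lambda)B_{i-1}.
\]
Let $\vartheta$ be the factor chosen by the limiter, and set $\vartheta^i=\vartheta\vartheta^*$ and $f^i=\Pi_\vartheta f^*$. Since $\Pi_\vartheta$ does not increase the maximum norm, the first two parts of \eqref{ind} hold.

On an element with $\vartheta=1$, the third part follows from $\widetilde W^i\le(1+C_u\lambda)\widetilde W^j$. On an element with $\vartheta<1$, the limited polynomial attains a bound, say $u_h^i(x)=m$. Then
\[
(1-\vartheta^i)\ol{W^{i,-}}\le(\Pi_{\vartheta^i}W^{i,-})(x)=\eps-f^i(x)\le B_i .\qedhere
\]
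\end{proof}

\subsection{One Euler step after the initial layer}

Fix an index $j$ with $t_j\ge Rh^2$, drop it from the notation, and write $v=u_h^j$. By Lemma \ref{lem:der}(b),
\begin{equation}\label{slow}
h|\nabla U|\le\eta W^\pm,\qquad h^2|\cL U|\le\eta^2W^\pm,\qquad \eta:=C_uh/H\le C_uR^{-3/8}.
\end{equation}
Let $J\ge1$ be an integer, to be chosen later. \emph{The constants $C$ below do not depend on $J$.} We take $R$ so large, depending on $J$ and $u$, that $\eta$ is as small as the proofs require. In particular, with $W^\pm_e=\|W^\pm\|_e$,
\[
\osc_{\omega_e}W^\pm\le2\eta W_e^\pm\le W_e^\pm/8 .
\]

Let $w\in\V$ be the elliptic projection of $U$, defined by
\begin{equation}\label{ritz}
a(U;w-U,\phi)=0\quad\forall\phi\in\V,\qquad (w-U,1)=0 .
\end{equation}
Its properties are proved in Section \ref{sec:ritz}. Set
\[
\rho=w-U,\qquad \xi=v-w,\qquad \dot\xi=L_hv-P\cL U,\qquad z^-=v-m,\qquad z^+=M-v .
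\]

The \emph{active faces} are those in $\cA=\cA^-\cup\cA^+$, where $\cA^\pm=\{e:\|z^\pm\|_e\le C_0hg_e(v)\}$. If $C_0$ is large enough, then $\theta_e=1$ for $e\notin\cA$. Indeed, $\theta_e<1$ forces $\beta_0\delta_K/h_e<|\langle q\rangle_e|\le Cg_e(v)$ for an adjacent element. Moreover, for $\tau\le h^2$,
\begin{equation}\label{viol}
\max_K\dist(v+\tau L_hv,[m,M])\le C\tau\pi_K,\qquad \pi_K:=h^{-1}\sum_{e\in\cA,\ e\subset\partial K}g_e(v).
\end{equation}
To see this, let $e$ be the face of $K$ with the largest $g_e(v)$. By \eqref{Lh}, the left side is at most $C\tau h^{-1}g_e(v)$. If it is positive, then $z^-$ or $z^+$ is at most $Chg_e(v)$ at some point of $K$, so $e\in\cA$.

Next we introduce the functions
\[
y_0^\pm=4(\eps\pm\cM\xi)-W^\pm,\qquad y_l^\pm=2^{-l}\ol{W^\pm}-z^\pm\quad(1\le l\le J),
\]
the sets of faces
\[
\cS^\pm=\cA^\pm\cup\{e:\ \min_{\omega_e}z^\pm\le\tfrac12W_e^\pm\},
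\]
and the quantities
\begin{gather*}
D=|\xi|_h^2,\qquad X^\pm=\int_{\{y_0^\pm>0\}}|\nabla U|^2,\qquad Y^\pm=h^d\sum_{e\in\cA^\pm}\min\big(g_e(v),g_e(w)\big)^2,\\
X=X^-+X^+,\qquad Y=Y^-+Y^+,\qquad \cR=\Gamma(\|\xi\|^2+\eps^2),\qquad\gamma_e=\|\nabla U\|_e .
\end{gather*}
The two signs are exchanged by $u\mapsto-u$. In the proofs we therefore treat the lower bound only, and omit the superscript on $z$, $W$, $y_l$ and $\cS$. Thus
\begin{equation}\label{z}
z=W-\eps+\xi+\rho .
\end{equation}

\begin{lem}\label{lem:S}
For each sign,
\begin{align}
h^d\sum_{e\in\cS}W_e^2&\le C_u(\|\xi\|^2+\eps^2),\label{S1}\\
h^d\sum_{e\in\cS}\big(g_e(\rho)^2+H^{-2}\|\rho\|_e^2\big)&\le C_u\cR,\label{S2}\\
\Theta:=h^d\sum_{e\in\cS}\big(\gamma_e^2+g_e(v)^2+W_e^2\big)&\le C(X+D)+C_u\cR.\label{S3}
\end{align}
\end{lem}

\begin{proof}
Let $o_e=\|\rho\|_e+\sup_{x,x'\in\omega_e}|\xi(x)-\cM\xi(x')|$. We claim that every $e\in\cS$ satisfies
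\begin{equation}\label{alt}
W_e\le Co_e\qquad\text{or}\qquad y_0>0\ \text{ on }\omega_e .
\end{equation}
If $\min_{\omega_e}z>W_e/2$, then $e\in\cA^-$. So $W_e/2<C_0hg_e(v)\le2C_0(o_e+\eta W_e)$, which gives the first alternative. Otherwise $z(x)\le W_e/2$ for some $x\in\omega_e$, and we may assume $o_e<W_e/8$. By \eqref{z}, for all $x'\in\omega_e$,
\[
\eps-\cM\xi(x')\ge W(x)-z(x)-o_e>\big(\tfrac78-\tfrac12-\tfrac18\big)W_e=\tfrac14W_e .
\]
This is the second alternative.

In both cases $W_e\le C(o_e+\eps+\|\xi\|_e)$. So \eqref{S1} follows from \eqref{moll}, inverse estimates and Lemma \ref{lem:ritz}(a).

For $x\in\omega_e$ and any $x'$, Taylor expansion at $x$, Lemma \ref{lem:der}(b) and $H^N\le C_uW_e$ give
\[
|\nabla^{k+1}U(x')|\le C_uH^{-k-1}W_e\,(1+|x'-x|/H)^N .
\]
Apply Lemma \ref{lem:loc}, and bound its weight $\chi_K^2$ by $\sum_{e\in\cS}\exp(-2\dist(K,\omega_e)/H)$. The left side of \eqref{S2} is then at most
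\[
C_uh^{-2}\Big(\frac hH\Big)^{2k+2-d}\,h^d\sum_{e\in\cS}W_e^2+C_uh^2H^{-4}\,h^{2k+2}.
\]
Since $2k+2-d\ge3$ and $h\le H$, both $h^{-2}(h/H)^{2k+2-d}$ and $h^2H^{-4}$ are at most $\Gamma$. So \eqref{S2} follows from \eqref{S1}.

On faces of the first type in \eqref{alt}, we have $\gamma_e\le C\eta o_e/h$. By \eqref{moll}, \eqref{S2} and $\eta/h=C_u/H$, they contribute at most $CD+C_u\cR$ to $h^d\sum\gamma_e^2$. On any face, polynomial approximation of $\nabla U$ and norm equivalence give
\[
h^d\gamma_e^2\le C\int_{\omega_e}|\nabla U|^2+C_uh^{d+2k+2}.
\]
So faces of the second type contribute at most $CX+C_u\eps^2$. Finally $g_e(v)\le g_e(\xi)+g_e(\rho)+2\gamma_e$, and \eqref{S3} follows.
\end{proof}

We use three functionals, in which $\xi$, $v$ and $U$ are regarded as independent variables:
\[
\cE_0(\xi)=\frac12\|\xi\|^2,\qquad \cE_1(\xi,U)=\frac12\sum_\pm\|(y_0^\pm)_+\|^2,\qquad \cE_2(v,U)=\frac1{2J}\sum_\pm\sum_{l=1}^J\|(y_l^\pm)_+\|^2 .
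\]
They dissipate $D$, $X$ and $Y$, respectively. The quantity $Y$ measures the cost of the flux scaling and of the limiter. The essential point is that \eqref{E2} controls $Y$ at a price that carries the factor $1/J$.

\begin{lem}\label{lem:step}
Let $0\le\tau\le h^2/J$. Let $\varsigma\in\V$ have zero cell averages and satisfy $|\varsigma|\le C\pi_K$ on each $K$. With $Z=D+X+Y$,
\begin{align}
\cE_0(\xi+\tau\dot\xi)&\le\cE_0(\xi)+\tau\big(-\tfrac34c_0D+CY+CJ^{-1}Z+C_u\cR\big),\label{E0}\\
\cE_1(\xi+\tau(\dot\xi+\varsigma),U+\tau\cL U)&\le\cE_1(\xi,U)+\tau\big(-\tfrac12a_0X+C(D+Y)+C_u\cR\big),\label{E1}\\
\cE_2(v+\tau L_hv,U+\tau\cL U)&\le\cE_2(v,U)+\tau\big(-c_0Y+CJ^{-1}Z+C_u\cR\big).\label{E2}
\end{align}
Moreover $\cE_1(\xi,U)+\cE_2(v,U)\le C_u(\|\xi\|^2+\eps^2)$.
\end{lem}

\begin{proof}
\emph{Step 1: the error equation.} Put $\tilde\theta_e=\theta_e$ if $g_e(w)\le g_e(v)$, and $\tilde\theta_e=1$ otherwise. The face residual
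\[
r_e=\theta_eq(v;v)-q(v;w)-\tilde\theta_eq(v;\xi)
\]
equals $(\theta_e-1)q(v;w)$ in the first case and $(\theta_e-1)q(v;v)$ in the second. So it vanishes outside $\cA$ and is bounded by $C\min(g_e(v),g_e(w))$. By \eqref{ritz}, for $\phi\in\V$,
\[
(\dot\xi,\phi)+a_{\tilde\theta}(v;\xi,\phi)=-\sum_e\int_er_e[\phi]+\big(a(U;w,\phi)-a(v;w,\phi)\big)+\big(c(v,\phi)-c(U,\phi)\big).
\]
The last two differences are bounded by $Ch^d\sum_e(1+g_e(w))\|v-U\|_e\,g_e(\phi)$. Lemma \ref{lem:ritz}(a) now gives
\begin{equation}\label{erreq}
|(\dot\xi,\phi)+a_{\tilde\theta}(v;\xi,\phi)|\le(CY+C_u\cR)^{1/2}|\phi|_h .
\end{equation}
Since $\varsigma$ has zero averages and $|g_e(v)-g_e(w)|\le g_e(\xi)$, we also have
\begin{equation}\label{sig}
|(\varsigma,\phi)|\le Ch^d\sum_{e\in\cA}g_e(v)g_e(\phi),\qquad h^d\sum_{e\in\cA}g_e(v)^2\le2(D+Y).
\end{equation}
Hence, with $\Lambda^2=C(D+Y)+C_u\cR$,
\begin{equation}\label{dual}
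|(\dot\xi,\phi)|+|(\varsigma,\phi)|\le\Lambda|\phi|_h,\qquad \|\dot\xi\|+\|\varsigma\|\le C\Lambda/h .
\end{equation}
Now \eqref{E0} follows by expanding the square, using \eqref{erreq} with $\phi=\xi$, \eqref{coer}, and $\tau\|\dot\xi\|^2\le C\Lambda^2/J$.

\emph{Step 2: second order terms.} In \eqref{E1} and \eqref{E2}, each $y=y_l$, $0\le l\le J$, is replaced by $y+\tau\dot y$, where
\[
\dot y_0=-4\cM(\dot\xi+\varsigma)-\cL U,\qquad \dot y_l=2^{-l}\ol{\cL U}-L_hv=2^{-l}\ol{\cL U}-P\cL U-\dot\xi\quad(l\ge1).
\]
By \eqref{z}, \eqref{slow}, \eqref{dual} and $\ol W\le\frac87W$, there are functions $f_1,f_2\ge0$ with
\[
y\le-\tfrac13W+f_1,\qquad|\dot y|\le C\eta^2h^{-2}W+f_2,\qquad\|f_1\|^2\le C_u(\|\xi\|^2+\eps^2),\qquad\|f_2\|\le C\Lambda/h .
\]
In particular $\|y_+\|\le\|f_1\|$, which proves the last assertion of the lemma. Where $y>0$ or $y+\tau\dot y>0$, we have $W\le4(f_1+\tau f_2)$, and therefore $|\dot y|\le C\eta^2h^{-2}f_1+Cf_2$. Since $\eta^4h^{-2}\le C_u\Gamma$, it follows that
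\begin{equation}\label{second}
\tfrac12\|(y+\tau\dot y)_+\|^2\le\tfrac12\|y_+\|^2+\tau(y_+,\dot y)+\tau\big(CJ^{-1}(D+Y)+C_u\cR\big).
\end{equation}

\emph{Step 3: proof of \eqref{E1}.} The function $\varphi=(y_0)_+$ is Lipschitz. Its gradient is $-\nabla U-4\nabla\cM\xi$ on $\{y_0>0\}$, and zero almost everywhere else. By \eqref{moll}, $\|\nabla\varphi\|\le(X^-)^{1/2}+CD^{1/2}$, and
\[
-(\varphi,\cL U)=(A(U)\nabla U,\nabla\varphi)+(F'(U)\cdot\nabla U,\varphi)\le-a_0X^-+C(X^-)^{1/2}\big(D^{1/2}+\|\varphi\|\big).
\]
By \eqref{dual},
\[
|(\varphi,\cM(\dot\xi+\varsigma))|=|(P\cM\varphi,\dot\xi+\varsigma)|\le C\Lambda\|\nabla\varphi\| .
\]
Young's inequality and \eqref{second} give \eqref{E1}.

\emph{Step 4: proof of \eqref{E2}.} For $l\ge1$ let $\phi_l=P\big((y_l)_+\big)$. Then
\begin{equation}\label{levels}
((y_l)_+,\dot y_l)=2^{-l}(\ol{\phi_l},\cL U)-c(v,\phi_l)+\sum_ea_{\theta,e}(v;v,\phi_l).
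\end{equation}
The function $\phi_l$ vanishes on $\omega_e$ unless $e\in\cS$. Writing $g_e=g_e(v)$, we have
\[
\|\phi_l\|_e\le C2^{-l}W_e,\qquad \big|[\ol{\phi_l}]\big|\le\osc_{\omega_e}y_l\le h(g_e+\gamma_e).
\]
Also
\[
(\ol{\phi_l},\cL U)=-\sum_e\int_eA(U)\nabla U\cdot\n\,[\ol{\phi_l}]-(\ol{\phi_l},F'(U)\cdot\nabla U).
\]
With \eqref{Lh}, this bounds the first two terms on the right of \eqref{levels} by $C2^{-l}\Theta$.

For the third term fix $e\in\cS$, and divide the levels $l$ into three classes.
\begin{itemize}
\item If $y_l\ge0$ on $\omega_e$, then $\phi_l=2^{-l}\ol W-v+m$ there. By \eqref{coer},
\[
a_{\theta,e}(v;v,\phi_l)\le-c_0h^dg_e^2+C2^{-l}h^dg_e\gamma_e .
\]
\item Otherwise, if $y_l\le0$ on $\omega_e$, the term is zero.
\item For the remaining levels, $y_l$ takes both signs on $\omega_e$. Let $l_0$ be the smallest of them. Since $z\ge0$, we have $y_l\le2^{l_0-l}y_{l_0}$ for $l\ge l_0$. Hence, on $\omega_e$,
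\[
(y_l)_+\le2^{l_0-l}\osc_{\omega_e}y_{l_0}\le2^{l_0-l}h(g_e+\gamma_e).
\]
By \eqref{coer}, all these levels together contribute at most $Ch^dg_e(g_e+\gamma_e)$.
\end{itemize}
On the faces in $\cS_0=\{e:\|z\|_e\le2^{-J-1}W_e\}\subset\cS$, all $J$ levels belong to the first class. Therefore
\begin{equation}\label{gain}
\frac1J\sum_{l=1}^J((y_l)_+,\dot y_l)\le-c_0h^d\sum_{e\in\cS_0}g_e^2+\frac CJ\,\Theta .
\end{equation}
If $e\in\cA^-\setminus\cS_0$, then for small $\eta$
\[
\gamma_e\le\eta W_e/h\le2^{J+1}C_0\,\eta\,g_e\le J^{-1/2}g_e ,
\]
and so $g_e(w)\le2J^{-1/2}g_e+g_e(\rho)$. With \eqref{S2} this gives
\[
Y^-\le h^d\sum_{e\in\cS_0}g_e^2+\frac CJ\,\Theta+C_u\cR .
\]
Combining this with \eqref{gain}, \eqref{S3} and \eqref{second} proves \eqref{E2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:err}}

Let $i_0$ be the first index such that $t_j\ge Rh^2$ for all $j\ge i_0$, and let $i\ge i_0+s$. We restore the index $j$ on the quantities of the last subsection. Let $v^*$ be the argument of $\Pi$ in \eqref{ssp}.

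\emph{Step 1: splitting the limiter.} By \eqref{limit}, \eqref{viol} and the convexity of the distance to $[m,M]$, we have $|\Pi v^*-v^*|\le C\sum_jb_{ij}\tau_{ij}\pi_K^j$ on $K$. Divide $\Pi v^*-v^*$ on each element in proportion to the terms of this sum. This gives
\[
\Pi v^*-v^*=\sum_jb_{ij}\tau_{ij}\varsigma^j,
\]
where $\varsigma^j$ satisfies the hypothesis of Lemma \ref{lem:step} at index $j$. Since $w^j=PU^j+P\rho^j$, \eqref{ref} and Lemma \ref{lem:ritz}(c) give, in $L^2$,
\begin{equation}\label{xistar}
\xi^*:=v^*-w^i=\sum_jb_{ij}(\xi^j+\tau_{ij}\dot\xi^j)+O(\dt\,\eps),\qquad \xi^i=\xi^*+\sum_jb_{ij}\tau_{ij}\varsigma^j .
\end{equation}

\emph{Step 2: effect of the limiter.} For $\cE_1$, the limiter is already included in \eqref{E1}. For $\cE_2$, \eqref{jensen} gives $\cE_2(u_h^i,U^i)\le\cE_2(v^*,U^i)$, because $\ol{W^\pm}$ is constant on each element. It also gives $\|\Pi v^*\|\le\|v^*\|$, so
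\[
\cE_0(\xi^i)\le\cE_0(\xi^*)-\sum_jb_{ij}\tau_{ij}(\varsigma^j,w^i).
\]
To bound the last term, note first that
\[
h^d\sum_{e\in\cA^j}g_e(u_h^j)g_e(w^j)\le Y_j+(Y_jD_j)^{1/2}.
\]
Next, $g_e(w^i-w^j)\le2\|\nabla(U^i-U^j)\|_e+2h^{-1}\|\rho^i-\rho^j\|_e$. So Lemma \ref{lem:der}(b), \eqref{S1} and Lemma \ref{lem:ritz}(c) give
\[
h^d\sum_{e\in\cA^j}g_e(w^i-w^j)^2\le C_u\cR_j .
\]
By \eqref{sig} and Young's inequality,
\[
|(\varsigma^j,w^i)|\le\tfrac14c_0D_j+CY_j+C_u\cR_j .
\]

\emph{Step 3: the combined functional.} For $\kappa_1,\kappa_2>0$ let
\[
\cE^i=\cE_0(\xi^i)+\kappa_1\cE_1(\xi^i,U^i)+\kappa_2\cE_2(u_h^i,U^i).
\]
Each $\cE_n$ is jointly convex in its arguments, and its square root is Lipschitz in $L^2$. So the perturbations $O(\dt\,\eps)$ in \eqref{ref} and \eqref{xistar} change $\cE_n$ into at most $(1+\dt)\cE_n+C_u\dt\,\eps^2$. Convexity, Step 2 and Lemma \ref{lem:step} yield
\[
\cE^i\le(1+\dt)\sum_jb_{ij}\big(\cE^j+\tau_{ij}\Xi_j+C_u\tau_{ij}\cR_j\big)+C_u\dt\,\eps^2,
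\]
where
\[
\Xi=-\tfrac12c_0D+CY+\kappa_1\big(-\tfrac12a_0X+C(D+Y)\big)-\kappa_2c_0Y+C(1+\kappa_2)J^{-1}(D+X+Y).
\]
Here $C$ is independent of $\kappa_1$, $\kappa_2$, $J$ and $u$. We fix the constants in the following order. Take $\kappa_1=c_0/(4C)$, and then $\kappa_2$ with $\kappa_2c_0=C+\kappa_1C+1$. Take $J$ so large that the coefficients of $D$, $X$ and $Y$ in $\Xi$ are negative. Decrease $\lambda_0$ so that $\tau_{ij}\le h^2/J$. None of these choices involves $u$. Finally take $R$ as required after \eqref{slow}.

\emph{Step 4: Gronwall's inequality.} Now $\Xi_j\le0$ and $\cR_j\le2\Gamma_j(\cE^j+\eps^2)$, so
\[
\cE^i+\eps^2\le\max_{i-s\le j<i}(1+C_u\dt\,\Gamma_j)(\cE^j+\eps^2).
\]
By \eqref{H}, summing over the indices up to the final time,
\[
\dt\sum_{j\ge i_0}\Gamma_j\le C\Big(T+1+h^{1/4}\int_{h^2/2}^\infty t^{-9/8}\,dt\Big)\le C(T+1).
\]
Since $i_0+s\le CR/\lambda$, Lemma \ref{lem:layer} gives $\|u_h^j-U^j\|_\infty\le C_u\eps$ for $j<i_0+s$. By Lemma \ref{lem:ritz}(a) and the last assertion of Lemma \ref{lem:step}, $\cE^j\le C_u\eps^2$ for $i_0\le j<i_0+s$. The recursion then gives $\|\xi^i\|\le C_u\eps$ for all later $i$ with $t_i\le T$. The theorem follows from
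\[
u_h^i-u(t_i)=\xi^i+\rho^i+(U^i-u(t_i)).\tag*{$\square$}
\]

\section{Appendix}\label{sec:app}

\subsection{Nonnegative polynomials on a simplex}

The following lemma takes the place of the special quadrature rules in \cite{CHY}. The Jacobi expansion is used as in \cite{WH}.

\begin{lem}\label{lem:poly}
The inequalities \eqref{poly} hold for every $p\in P^k(K)$ with $p\ge0$ on $K$.
\end{lem}

\begin{proof}
The gradient bound follows from norm equivalence on a reference simplex, because $\ol p_K$ is the normalized $L^1$ norm of $p$.

Let $x_0$ be the vertex opposite to $e$, and let $f(y)$ be the mean of $p((1-y)x+yx_0)$ over $x\in e$. Then $f$ is a polynomial of degree at most $k$, nonnegative on $[0,1]$, and
\[
f(0)=\langle p\rangle_e,\qquad \ol p_K=d\int_0^1f(y)(1-y)^{d-1}\,dy .
\]
Let $n=\lfloor k/2\rfloor$. By the theorem of Luk\'acs \cite[Theorem 1.21.1]{Sz}, $f=f_1^2+y(1-y)f_2^2$ for even $k$, and $f=(1-y)f_1^2+yf_2^2$ for odd $k$, with $\deg f_1\le n$. The Jacobi polynomials $P_l^{(\gamma,0)}(2y-1)$ have modulus $1$ at $y=0$, and squared norm $1/(2l+\gamma+1)$ for the weight $(1-y)^\gamma$. Expanding $f_1$ in them gives
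\[
f(0)=f_1(0)^2\le(n+1)(n+\gamma+1)\int_0^1f_1^2(1-y)^\gamma\,dy .
\]
Take $\gamma=d-1$ for even $k$, and $\gamma=d$ for odd $k$.
\end{proof}

\subsection{The elliptic projection}\label{sec:ritz}

We keep the assumptions of Theorem \ref{thm:err}. The form $a(U;\cdot,\cdot)$ vanishes when either argument is constant, and it is coercive modulo constants. So \eqref{ritz} has a unique solution for each $U=U^j$. Let $\rho=w-U$ and $\psi=P\rho=w-PU$. The first lemma follows the usual duality argument \cite{Ar}.

\begin{lem}\label{lem:ritz}
\begin{itemize}
\item[(a)] $h^d\sum_e\|\rho\|_e^2\le C_uh^{2k+2}$ and $\max_eg_e(w)\le C_u$.
\item[(b)] $|(\psi,\phi)|\le C_uh^{k+2}(|\phi|_h+\|\phi\|)$ for all $\phi\in\V$.
\item[(c)] $h^d\sum_e\|\rho^i-\rho^j\|_e^2\le C_u\dt^2h^{2k+2}$ for $|i-j|\le s$.
\end{itemize}
\end{lem}

\begin{proof}
For piecewise regular functions define
\begin{align*}
|f|_*^2&=h^d\sum_e\big(g_e(f)+\|\nabla f\|_e+h\|\nabla^2f\|_e\big)^2,\\
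|\phi|_\circ^2&=\|\nabla\phi\|^2+\sum_e\int_e\big(h^{-1}[\phi]^2+h\{|\nabla\phi|^2\}\big).
\end{align*}
Both seminorms are equivalent to $|\cdot|_h$ on $\V$, and $|a(U;f,\phi)|\le C|f|_*|\phi|_\circ$. From \eqref{coer} and
\begin{equation}\label{galerkin}
a(U;\psi,\phi)=a(U;U-PU,\phi),\qquad\phi\in\V,
\end{equation}
we get $|\psi|_h+|\rho|_*\le C_uh^k$. In particular $g_e(\rho)\le C_uh^{k-d/2}$, which bounds $g_e(w)$.

Let $f\in H^n(\Omega)$, $n\in\{0,1\}$, have mean zero, and solve $-\nabla\cdot(A(U)\nabla\zeta)=f$ periodically. Then $\|\zeta\|_{H^{n+2}}\le C_u\|f\|_{H^n}$. Since $k\ge2$, we have $|\zeta-P\zeta|_\circ\le C_uh^{n+1}\|f\|_{H^n}$. As $[\zeta]=0$, elementwise integration by parts gives
\[
|(\rho,f)|=|a(U;\rho,\zeta)|=|a(U;\rho,\zeta-P\zeta)|\le C_uh^{k+n+1}\|f\|_{H^n}.
\]
Because $\rho$ has mean zero, the resulting bound holds for all $f\in H^n(\Omega)$. The case $n=0$ and an inverse estimate for $\psi$ give (a). For (b), write $(\psi,\phi)=(\rho,\cM\phi)+(\rho,\phi-\cM\phi)$, and use both cases together with \eqref{moll}.

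For (c), let $\tilde\rho=\rho^i-\rho^j$, and note that $\|U^i-U^j\|_{C^{k+1}}\le C_u\dt$. For $\phi\in\V$,
\[
a(U^i;\tilde\rho,\phi)=G(\phi):=a(U^j;\rho^j,\phi)-a(U^i;\rho^j,\phi).
\]
We have $|G(\phi)|\le C_u\dt\,h^k|\phi|_\circ$ for every piecewise $H^2$ function $\phi$. Coercivity gives $|\tilde\rho|_*\le C_u\dt\,h^k$. Take $\zeta$ as above, with $U=U^i$ and $n=0$. Then
\[
(\tilde\rho,f)=a(U^i;\tilde\rho,\zeta-P\zeta)+G(P\zeta-\zeta)+G(\zeta),\qquad G(\zeta)=\big(\rho^j,\nabla\cdot((A(U^i)-A(U^j))\nabla\zeta)\big).
\]
Each of the three terms is at most $C_u\dt\,h^{k+1}\|f\|$. An inverse estimate for $P\tilde\rho$ gives (c).
\end{proof}

The last lemma is a weighted version of the interior estimates of Nitsche and Schatz \cite{NS}.

\begin{lem}\label{lem:loc}
Let $\cS$ be a nonempty set of faces, and let $h\le H\le1$. Put
\[
\chi_K=\max_{e\in\cS}\exp\big(-\dist(K,\omega_e)/H\big),\qquad Q^2=h^{2k+d}\sum_K\chi_K^2\|\nabla^{k+1}U\|^2_{L^\infty(K)} .
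\]
Then
\[
h^d\sum_{e\in\cS}\big(g_e(\rho)^2+H^{-2}\|\rho\|_e^2\big)\le CQ^2+C_uh^{2k+4}H^{-4}.
\]
\end{lem}

\begin{proof}
Let $\chi$ be the piecewise constant function with values $\chi_K$, and let $\chi_e$ be one of its two values on $\omega_e$. The ratio of these two values is at most $\exp(h/H)$. Hence
\[
g_e\big((\chi^2-\chi_e^2)\psi\big)\le CH^{-1}\chi_e^2\|\psi\|_e .
\]
Put $I_1^2=h^d\sum_e\chi_e^2g_e(\psi)^2$ and $I_0=\|\chi\psi\|/H$. Take $\phi=\chi^2\psi\in\V$ in \eqref{galerkin}, and estimate face by face with \eqref{coer}. We obtain
\[
c_0I_1^2\le CI_1I_0+CQ(I_1+I_0),
\]
so $I_1\le C(Q+I_0)$. By Lemma \ref{lem:ritz}(b) and $\chi\le1$,
\[
H^2I_0^2=(\psi,\chi^2\psi)\le C_uh^{k+2}(I_1+I_0)\le C_uh^{k+2}(Q+I_0).
\]
Therefore $I_0+I_1\le CQ+C_uh^{k+2}H^{-2}$. Since $\chi=1$ on $\omega_e$ for $e\in\cS$, this proves the estimate for $\psi$. The remaining part $\rho-\psi=PU-U$ contributes at most $CQ^2$.
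\end{proof}

\end{document}
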